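\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\df}{\mathrm{d}}
\newcommand{\img}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\bn}{{\bar n}}
\newcommand{\as}{\alpha_s}
\newcommand{\bt}{\vec b_T}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\TMD}{\mathrm{TMD}}
\newcommand{\MS}{\overline{\mathrm{MS}}}
\newcommand{\LQCD}{\Lambda_{\mathrm{QCD}}}

\title{Quasi-Transverse Momentum Dependent PDFs\\ with Four-Loop Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lattice determinations of transverse momentum dependent parton distributions (TMDPDFs) use a matching coefficient that is known to three loops for quarks and to one loop for gluons. We construct a quasi-TMDPDF from which this coefficient cancels. Its soft factor is the square root of a two-current meson amplitude, projected onto fixed momentum fractions, divided by a quasi wave function. A transverse boost turns the projection into an integral over equal-time matrix elements. We show, at leading power and to all orders in $\as$, that the matching coefficient of the new quasi-TMDPDF is the infrared-subtracted spacelike Sudakov form factor. Published form factors therefore give the matching at four loops, for quarks and gluons and for every leading-power polarization. The relation contains no convolution, avoids the endpoints of the meson wave function, and needs no Wilson line renormalization. For quarks we confirm it by a one-loop calculation. The two-current amplitude alone gives the Collins-Soper kernel with the same four-loop accuracy.
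\end{abstract}

\section{Introduction}

Transverse momentum dependent parton distributions (TMDPDFs) govern Drell-Yan production, Higgs production and semi-inclusive deep-inelastic scattering (SIDIS) at small transverse momentum \cite{CSS,Collins}. At transverse distances $b_T\sim\LQCD^{-1}$ both the distributions and their rapidity evolution are nonperturbative. Lattice QCD was first applied to ratios of their moments \cite{Musch}. Large momentum effective theory \cite{Ji} gives access to the $x$ dependence, through equal-time correlators with a staple-shaped Wilson line in a hadron of large momentum $P^z$ \cite{JSXY,JJYZZ}.

Ebert, Stewart and Zhao \cite{ESZ} asked for a soft factor $\tilde\Delta_i$, computable on the lattice, whose product with this quasi beam function $\tilde B_i$ obeys
\begin{equation}\label{eq:goal}
 \tilde f_i^\TMD\equiv\tilde B_i\,\tilde\Delta_i
 =C_i^\TMD(\mu,xP^z)\exp\Bigl[\frac12\gamma_\zeta^i(\mu,b_T)\ln\frac{(2xP^z)^2}{\zeta}\Bigr]
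 f_i^\TMD(x,\bt,\mu,\zeta)
\end{equation}
up to power corrections. Here $i=q,g$, $\gamma_\zeta^i$ is the Collins-Soper kernel, and $C_i^\TMD$ must not depend on $b_T$. They showed that a bent Wilson loop achieves this for quarks at one loop.

Ji, Liu and Liu pointed out that the bent loop has the wrong anomalous dimension at higher orders. They proposed instead to extract the soft factor from a two-current meson form factor and a quasi wave function \cite{JLL1,JiLiu}. That method was checked at one loop in Ref.~\cite{DWZ} and is in use on the lattice \cite{LPC,Bollweg,Gong}. Wilson lines with complex directions offer another approach \cite{Francis}, and Ref.~\cite{Review} reviews the field. The factorization of $\tilde B_i$ is now established to all orders \cite{JLL2,VS,ESSZ}. Its quark coefficient was computed at two loops in Refs.~\cite{dRV,JLS} and very recently at three loops by Clavero and Mateu \cite{CM}. To our knowledge the gluon coefficient is known only at one loop \cite{SSZ,ZJZZ}.

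In this paper we give a soft factor for which $C_i^\TMD$ is, to all orders, the Sudakov form factor of a local current. These form factors are known at four loops \cite{Lee,Chakraborty}, so Eq.~\eqref{eq:goal} becomes available at that order for both quarks and gluons. No new multiloop calculation is involved.

The closest earlier work is Ref.~\cite{JLL1}, from which we take the idea of combining a two-current amplitude with a quasi wave function. It is also known that one vertex coefficient governs both quasi beam functions and quasi wave functions (see Ref.~\cite{CM}), and that the hard kernel of the form factor is a product of two Sudakov factors \cite{DWZ,Bollweg}. In these works the currents are separated only transversely. The form factor is then a convolution over all momentum fractions, and the momentum dependence of the vertex coefficient has to be supplied by perturbation theory. Our new step is to fix the momentum fractions in both mesons while staying at equal time. The vertex coefficient then cancels identically.

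Section~\ref{sec:review} states the published results that we use. Section~\ref{sec:construction} defines the soft factor and derives the matching relation, and Sec.~\ref{sec:oneloop} tests it at one loop. Consequences and limitations are discussed in Sec.~\ref{sec:results}, followed by the conclusion in Sec.~\ref{sec:conclusion}. The appendices treat Wilson line directions, the projection onto fixed momentum fractions, and the one-loop integrals.

\section{Review of Quasi-TMD Factorization}
\label{sec:review}

We use $n^\mu=(1,0,0,1)$, $\bn^\mu=(1,0,0,-1)$, $k^+=n\cdot k$, $k^-=\bn\cdot k$ and $\bar u=1-u$. For a parton of longitudinal momentum $k$ and a staple of length $L$, the symbol $\simeq$ denotes equality up to powers of $1/(kb_T)$, $\LQCD/k$, $m/k$ and $b_T/L$, where $m$ is a hadron mass. Powers are counted modulo logarithms, order by order in $\as$. All factors in factorization formulas are renormalized in the $\MS$ scheme, and hard coefficients are evaluated with massless quarks.

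\subsection{TMDPDFs and Sudakov form factors}

We regulate rapidity divergences with the $\delta$ regulator \cite{EIS,ESV}. The gauge field on a line $sn^\mu$ or $s\bn^\mu$ is multiplied by $e^{-\delta|s|}$, with the same $\delta$ on all lightlike lines. The overlap of a collinear matrix element with the soft region is then the soft Wilson loop with the same line directions. Let $B_i$ be the unsubtracted beam function and $S^i$ the soft function, both with past-pointing lines. For $\delta\to0$ the Drell-Yan TMDPDF is
\begin{equation}\label{eq:tmd}
 f_i^\TMD\bigl(x,\bt,\mu,\zeta=(xP^-)^2\bigr)=\frac{B_i}{\sqrt{S^i}}\,,\qquad
 \frac{\df\ln f_i^\TMD}{\df\ln\zeta}=\frac12\gamma^i_\zeta(\mu,b_T)\,.
\end{equation}
To all orders \cite{ESV,Vladimirov},
\begin{equation}\label{eq:linear}
 \ln S^i=\gamma_\zeta^i(\mu,b_T)\ln\frac{\mu^2}{\delta^2}+s^i(\mu,b_T)\,,
\end{equation}
with $\gamma^i_\zeta$ and $s^i$ real.

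We will need two local currents,
\begin{equation}\label{eq:currents}
 J_q^\mu=\bar q_2\gamma_\perp^\mu q_1\,,\qquad
 J_g=\tfrac14\bigl[F^a_{\mu\nu}F^{a\,\mu\nu}\bigr]_{\MS}\,,
\end{equation}
where $q_1$ and $q_2$ are degenerate up and down quarks. Suppose a current absorbs an $n$-collinear parton $k$ and emits an $\bn$-collinear parton $k'$, and let $Q^2=k^-k'^+>0$. At leading power
\begin{align}
 J_q^\mu&\to C_q(Q^2,\mu)\bigl[\bar\chi_{2,\bn}S_\bn^\dagger\gamma_\perp^\mu S_n\chi_{1,n}+(n\leftrightarrow\bn)\bigr]\,,\nonumber\\
 J_g&\to C_g(Q^2,\mu)\,\frac{Q^2}{2}\,\cB^{a\,\alpha}_{\bn\perp}\,(S_\bn^\dagger S_n)^{ab}\,\cB^b_{n\perp\alpha}\,.\label{eq:Jmatch}
\end{align}
Here $\chi$ and $\cB_\perp$ are collinear quark and gluon fields dressed with collinear Wilson lines, and $S_n$, $S_\bn$ are soft Wilson lines. The coefficient $C_i$ is the on-shell form factor at $q^2=-Q^2$ with its infrared poles removed by minimal subtraction. It is real. With $L_Q=\ln(Q^2/\mu^2)$,
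\begin{align}
 C_q&=1+\frac{\as C_F}{4\pi}\Bigl(-L_Q^2+3L_Q-8+\frac{\pi^2}{6}\Bigr)+\dots\,,\nonumber\\
 C_g&=1+\frac{\as C_A}{4\pi}\Bigl(-L_Q^2+\frac{\pi^2}{6}\Bigr)+\dots\,.\label{eq:Ci}
\end{align}
The $\gamma^*q\bar q$ and $Hgg$ form factors were computed at four loops in Ref.~\cite{Lee}, and Sec.~V of Ref.~\cite{Chakraborty} gives $C_q$ and $C_g$ through $\cO(\as^4)$. Since $J_q$ changes flavor, the terms in which the current couples to a closed quark loop are to be omitted from $C_q$.

\subsection{The quasi beam function}

For $b^\mu=(0,\bt,b^z)$, let $W$ be the staple that runs from $-b/2$ along $+\hat z$ to the plane $z=L$, crosses by $\bt$, and returns to $b/2$. Define
\begin{equation}\label{eq:ops}
 O_q^\Gamma(b)=\bar q(\tfrac b2)\,\Gamma\,W\,q(-\tfrac b2)\,,\qquad
 O_g^{\alpha\beta}(b)=F^{a\,z\alpha}(\tfrac b2)\,W^{ab}\,F^{b\,z\beta}(-\tfrac b2)\,,
\end{equation}
with $\alpha,\beta$ transverse and $\Gamma\in\{\gamma^z,\gamma^z\gamma_5,\img\sigma^{\alpha z}\gamma_5\}$. With $k=xP^z$, the quasi beam functions of a hadron $h$ of any polarization are
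\begin{equation}
 \tilde B_q=\frac12\int\frac{\df b^z}{2\pi}e^{\img kb^z}\langle h|O_q^\Gamma(b)|h\rangle\,,\qquad
 \tilde B_g^{\alpha\beta}=\frac1k\int\frac{\df b^z}{2\pi}e^{\img kb^z}\langle h|O_g^{\alpha\beta}(b)|h\rangle\,.
\end{equation}
Their factorization reads \cite{JLL2,VS,ESSZ}
\begin{equation}\label{eq:Bfact}
 \tilde B_i\simeq|c_i(k,\mu)|^2\;r_i(b_T,L,\mu)\;f_i^\TMD(x,\bt,\mu,\zeta=4k^2)\,,\qquad
 r_i=\frac{S^i_{nz}}{\sqrt{S^i}}\,,
\end{equation}
with no mixing between flavors or between quarks and gluons.

We need the meaning of both factors \cite{VS,dRV,CM,Chay}. The complex number $c_i(k,\mu)$ is the hard coefficient of one end of the staple, that is, of a field attached to a Wilson line along $\hat z$ and annihilating one collinear parton. It is independent of the hadron. By parity and charge conjugation it is the same for both helicities and for quarks and antiquarks. The conventional matching coefficient is $|c_i|^2$.

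The function $S^i_{nz}$ is the vacuum expectation value of the staple joined to two past-pointing lines along $n$, in the color representation of the parton. The ratio $r_i$ is real, positive and independent of $\delta$. In the notation of Ref.~\cite{JLL1}, $r_i=\sqrt{Z_E/S_I}$, where $Z_E$ is the $2L\times b_T$ rectangular loop and $S_I$ is the intrinsic soft function.

The combination $PT$ of parity and time reversal reverses the Wilson lines on both sides of Eq.~\eqref{eq:Bfact}. A staple along $-\hat z$ therefore gives the SIDIS TMDPDF with the same factor $|c_i|^2r_i$.

\section{Constructing the quasi-TMDPDF}
\label{sec:construction}

We want to divide out the whole product $|c_i(k)|^2r_i$. It also appears when the staple operator annihilates a meson of momentum $2k$ whose two partons share that momentum equally. There it multiplies the meson wave function at $u=1/2$. It remains to measure this one value of the wave function without using a staple.

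\subsection{Definition of the soft factor}

Take two meson momenta
\begin{equation}
 K^\mu=(E,0,0,p)\,,\qquad K'^\mu=(E,0,0,-p)\,.
\end{equation}
For quarks the mesons are $M=\pi^+$ and $M'=\pi^-$. For gluons, $M=M'$ is a stable spinless isoscalar meson with a two-gluon component. Examples are the $\eta$ at quark masses for which it has no strong decay, or the lightest glueball in the pure gauge theory. Let $w$ be a smooth even function supported in $[-1,1]$ and equal to one near the origin. Choose a length $\ell$ of order $b_T$ with $\ell\le b_T/2$.

The quasi wave functions are matrix elements of the operators in Eq.~\eqref{eq:ops}, with the same staple:
\begin{align}
 \tilde\Phi_q(u,p)&=\int\frac{\df b^z}{2\pi}\,w\Bigl(\frac{b^z}{\ell}\Bigr)e^{\img(u-\frac12)pb^z}
 \langle0|\bar q_2(\tfrac b2)\gamma^z\gamma_5Wq_1(-\tfrac b2)|M(K)\rangle\,,\nonumber\\
 \tilde\Phi_g^{\alpha\beta}(u,p)&=\frac1{u\bar up}\int\frac{\df b^z}{2\pi}\,w\Bigl(\frac{b^z}{\ell}\Bigr)e^{\img(u-\frac12)pb^z}
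 \langle0|O_g^{\alpha\beta}(b)|M(K)\rangle\,.\label{eq:Phi}
\end{align}
We write $X\cdot Y=XY$ for quarks and $X\cdot Y=\sum_{\alpha\beta}X^{\alpha\beta}Y^{\alpha\beta}$ for gluons, without complex conjugation.

For a general separation $b^\mu=(b^0,\bt,b^z)$, the two-current amplitudes are
\begin{equation}\label{eq:T}
 T_q(b)=\langle M'(K')|J_q^\mu(\tfrac b2)J_{q\mu}(-\tfrac b2)|M(K)\rangle\,,\quad
 T_g(b)=\langle M'(K')|J_g(\tfrac b2)J_g(-\tfrac b2)|M(K)\rangle\,.
\end{equation}
We project them onto the momentum fraction $u$ in both mesons,
\begin{equation}\label{eq:G}
 G_i(u,p)=\mathcal N_i\int\frac{\df b^0\,\df b^z}{(2\pi)^2}\,
 w\Bigl(\frac{b^0}{\ell}\Bigr)w\Bigl(\frac{b^z}{\ell}\Bigr)e^{\img(2u-1)pb^z}\,T_i(b)\,,
\end{equation}
where $\mathcal N_q=N_c$ and $\mathcal N_g=(N_c^2-1)/(2u^2\bar u^2p^2)$. The soft factor and the quasi-TMDPDF are
\begin{equation}\label{eq:def}
 \tilde\Delta_i(u,p)=\biggl|\frac{G_i(u,p)}{\tilde\Phi_i(u,p)\cdot\tilde\Phi_i(u,p)}\biggr|^{1/2},\qquad
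 \tilde f_i^\TMD(x,\bt,P^z)=\tilde B_i\;\tilde\Delta_i\bigl(\tfrac12,\,2xP^z\bigr)\,.
\end{equation}

The staple has length $2L+b_T$ for every $b^z$. Its renormalization factor, which includes the linear divergence, the corners and the two ends, is thus a constant common to $\tilde B_i$ and $\tilde\Phi_i$. It cancels, so Eq.~\eqref{eq:def} can be evaluated with bare staple operators. With lattice fermions that break chiral symmetry, the finite mixing among Dirac structures must first be removed.

\subsection{Reduction to equal time}

Equation~\eqref{eq:G} contains an integral over real time. However, $|b^0|\le b_T/2$ on the support of $w$. Boost along $\bt$ with velocity $v=b^0/b_T$, and let $\gamma=(1-v^2)^{-1/2}$. With $\bt$ along the $x$ axis,
\begin{equation}\label{eq:boost}
 b\to(0,\,b_T/\gamma,\,0,\,b^z)\,,\quad
 K\to(\gamma E,-\gamma vE,0,p)\,,\quad
 K'\to(\gamma E,-\gamma vE,0,-p)\,.
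\end{equation}
The two transverse directions summed in $T_q$ become $(-\gamma v,\gamma,0,0)$ and $(0,0,1,0)$. Since $T_i$ contains only local currents and spinless states, its value is unchanged.

Each value of $T_i$ in Eq.~\eqref{eq:G} is therefore an equal-time matrix element between stable one-particle states, and follows from a Euclidean correlation function in the usual way. The measure $\df b^0=b_T\,\df v$ becomes an integral over a transverse momentum common to both mesons. This step is exact, and it raises the meson energy by at most the factor $2/\sqrt3$. Lorentz invariance was used in a similar spirit for staple operators in Ref.~\cite{Musch}, and spacelike current pairs were proposed as probes of distribution amplitudes in Ref.~\cite{BM}.

\subsection{Factorization of the two-current amplitude}
\label{sec:Gfact}

We now extend the factorization of Ref.~\cite{JLL1} from $b^0=b^z=0$ to the projected amplitude, for fixed $0<u<1$. We use the analysis of leading regions developed for the Sudakov form factor \cite{Collins}. A related structure with two hard vertices occurs in the exclusive double Drell-Yan process \cite{EGS}.

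\paragraph{Regions.}
The Fourier transform of $w$ falls faster than any power. Equation~\eqref{eq:G} thus fixes the longitudinal momentum transfer at each current up to $\cO(1/\ell)$. One current absorbs $k^-=2up$ and emits $k'^+=2up$. The other does the same with $\bar u$. Both are hard vertices, and their separation is spacelike and of order $b_T\gg1/p$. A hard off-shell subgraph has size $1/p$, so it cannot contain both.

Energetic on-shell lines at a pinch surface must follow classical trajectories \cite{CN}. A line that is not $n$-collinear must be traceable back to a current, since the incoming meson supplies only $n$-collinear lines. Likewise, a line that is not $\bn$-collinear must be traceable forward to a current. A line in any third direction would then connect the two currents causally, which is impossible. For the same reason a current can neither emit an $n$-collinear line nor absorb an $\bn$-collinear one.

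The regions therefore consist of two hard vertices, an incoming $n$-collinear subgraph, an outgoing $\bn$-collinear subgraph, and a soft subgraph. Power counting at each vertex is that of the Sudakov form factor. At leading power each collinear subgraph joins each vertex by one physical parton and any number of longitudinally polarized gluons. Soft gluons attach only to the collinear subgraphs.

\paragraph{Absence of a Glauber pinch.}
Let soft momenta $l_j$ flow into the $n$-collinear subgraph, and write this subgraph in light-front perturbation theory. Its light-front time scale is $pb_T^2$, on which the two vertices are simultaneous. Together they absorb all of its large momentum, so no spectator survives them. Every intermediate state precedes the vertices and has a denominator
\begin{equation}
 K^++\sum_{j\ \mathrm{absorbed}}l_j^+-\sum_{\mathrm{partons}}\frac{k_T^2}{k^-}+\img0\,.
\end{equation}
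All poles in the $l_j^+$ lie on one side of the real axis. The $\bn$-collinear subgraph has only final-state denominators, and the same holds for its poles in the minus components.

The contours can then be moved by an amount of order $1/b_T$, out of the region $|l^+l^-|\ll l_T^2$, as for a single vertex. The only additional factor here is $e^{-\img l\cdot b}$. It is analytic and stays of order one under this deformation, because $|b^0|,|b^z|\le b_T/2$. The eikonal approximation is therefore valid. The Ward identities collect the longitudinal and soft gluons into Wilson lines, and each current is replaced by Eq.~\eqref{eq:Jmatch}.

\paragraph{Collinear and soft matrix elements.}
Define the subtracted wave functions by
\begin{align}
 \frac{1}{\sqrt{S^q}}\langle0|\bar\chi_{2,n}(\tfrac b2)\tfrac{\gamma^-}{2}\gamma_5\chi_{1,n}(-\tfrac b2)|M(K)\rangle
 &=p\int_0^1\df u\,e^{\img(u-\frac12)K\cdot b}\,\Psi_q^\pm(u)\,,\nonumber\\
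 \frac{1}{\sqrt{S^g}}\langle0|\cB_{n\perp}^{a\,\alpha}(\tfrac b2)\cB_{n\perp}^{a\,\beta}(-\tfrac b2)|M(K)\rangle
 &=\int_0^1\df u\,e^{\img(u-\frac12)K\cdot b}\,\Psi_g^{\pm\,\alpha\beta}(u)\,.\label{eq:Psi}
\end{align}
The superscript $+$ ($-$) denotes collinear Wilson lines that point to the future (past). The arguments $\bt$, $\mu$ and $p$ are implicit.

The incoming meson gives $\Psi^+_i(u)$. The outgoing meson has past-pointing lines, and the reflection $z\to-z$ shows that it gives $\Psi_i^-(u')^*$ up to a constant phase. The soft lines form the time-ordered loop $S^i_{\rm io}$, with incoming lines along $n$ and outgoing lines along $\bn$. The overlap subtraction of each collinear sector also equals $S^i_{\rm io}$. The net soft factor multiplying $\Psi^+_i\cdot\Psi_i^{-*}$ is thus $S^i/S^i_{\rm io}$. Appendix~\ref{app:directions} shows that it is a pure phase.

For quarks, parity allows two structures in the spin matrix $\langle0|\chi\bar\chi|M\rangle$. One is $\slashed K\gamma_5\Psi_q/4$, and the other is proportional to $\slashed K\slashed b_\perp\gamma_5$. The second drops out because $\gamma_\perp^\mu\slashed b_\perp\gamma_{\perp\mu}=0$. The first gives
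\begin{equation}
 \frac{1}{16N_c}\Bigl|\mathrm{Tr}\bigl[\gamma_\perp^\mu\slashed K'\gamma_5\gamma_{\perp\mu}\slashed K\gamma_5\bigr]\Bigr|
 =\frac{K\cdot K'}{2N_c}\simeq\frac{p^2}{N_c}\,.
\end{equation}
Four-dimensional algebra suffices, since the matrices are renormalized by spin-independent factors before they are contracted. Either current can scatter the quark. The two terms are related by $b\to-b$, and they are equal because $G$ parity gives $\Psi_q(u)=\Psi_q(\bar u)$. For gluons there is one term, with color factor $1/(N_c^2-1)$ and a factor $Q^2/2$ from each vertex.

Inside the integral in Eq.~\eqref{eq:G} we may therefore use
\begin{align}
 T_i(b)\simeq e^{\img\theta_i}\!\int\!\df u\,\df u'\,&e^{\img(u-u')pb^0-\img(u+u'-1)pb^z}\,t_i\nonumber\\
 &\times C_i(4uu'p^2,\mu)\,C_i(4\bar u\bar u'p^2,\mu)\;\Psi_i^+(u)\cdot\Psi_i^-(u')^*\,,\label{eq:Tfact}
\end{align}
where $\theta_i$ is real and independent of $u$ and $u'$, and
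\begin{equation}
 t_q=\frac{2p^2}{N_c}\,,\qquad t_g=\frac{4u\bar uu'\bar u'p^4}{N_c^2-1}\,.
\end{equation}
We make the usual assumption that the wave functions are smooth for $0<u<1$. The integral over $b^0$ and $b^z$ then sets both fractions equal to the chosen $u$, with Jacobian $1/(2p^2)$. Appendix~\ref{app:window} shows that the error, including all endpoint contributions, falls faster than any power of $p\ell$. At $u'=u$ we have $\mathcal N_it_i=2p^2$. Finally, $PT$ gives $\Psi_i^+=\Psi_i^{-*}$ up to a constant phase (appendix~\ref{app:directions}). Hence
\begin{equation}\label{eq:Gfact}
 |G_i(u,p)|\simeq C_i(4u^2p^2,\mu)\,C_i(4\bar u^2p^2,\mu)\,\bigl|\Psi_i^-(u)\cdot\Psi_i^-(u)\bigr|\,.
\end{equation}

\subsection{Factorization of the quasi wave function}

For quarks this factorization is known \cite{JLL1,JiLiu}. We go through it to identify its factors with those of Eq.~\eqref{eq:Bfact} and to include gluons.

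There is now one collinear subgraph, and the hard vertices are the two ends of the staple. They annihilate partons of momenta $up$ and $\bar up$, and give $c_i(up)\,c_i(\bar up)$. The collinear subgraph again has only initial-state poles in the $l_j^+$. The eikonal factors of the staple depend on $l_j^z=(l_j^--l_j^+)/2$. Moving $l_j^+$ and $l_j^-$ together leaves them unchanged and removes the Glauber region.

Since $\hat z=(n-\bn)/2$, collinear gluons see the staple as lines along $-\bn$. These point to the past, so the collinear factor is $\Psi_i^-$. Soft gluons see the staple and two incoming lines along $n$, which is the contour of $S_{nz}^i$. The overlap subtraction has the contour of $S^i$. Here these loops are time ordered, whereas in $\tilde B_i$ they are split between an amplitude and its conjugate. This makes no difference, because neither contour contains timelike separated points (appendix~\ref{app:directions}). Thus the same $r_i$ appears, and
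\begin{equation}\label{eq:Phifact}
 \tilde\Phi_i(u,p)\simeq\pm\,c_i(up,\mu)\,c_i(\bar up,\mu)\;r_i(b_T,L,\mu)\;\Psi_i^-(u)\,.
\end{equation}
The lower sign is for gluons, where the two field strengths supply a factor $-u\bar up^2$.

\subsection{The matching relation}

Insert Eqs.~\eqref{eq:Gfact} and \eqref{eq:Phifact} into Eq.~\eqref{eq:def}. Provided $\Psi_i^-\cdot\Psi_i^-\ne0$ at the chosen $u$, the wave function cancels:
\begin{equation}\label{eq:Delta}
 \tilde\Delta_i(u,p)\simeq\sqrt{\rho_i(up)\,\rho_i(\bar up)}\,,\qquad
 \rho_i(k)=\frac{C_i(4k^2,\mu)}{|c_i(k,\mu)|^2\,r_i(b_T,L,\mu)}\,.
\end{equation}
For $u=1/2$ and $p=2k$ this equals $\rho_i(k)$. Multiplying by Eq.~\eqref{eq:Bfact} removes both $c_i$ and $r_i$, and leaves
\begin{equation}\label{eq:main0}
 \tilde f_i^\TMD(x,\bt,P^z)\simeq C_i(4k^2,\mu)\,f_i^\TMD(x,\bt,\mu,\zeta=4k^2)\,,\qquad k=xP^z\,.
\end{equation}

\section{One Loop Results}
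\label{sec:oneloop}

We now apply the infrared test of Ref.~\cite{ESZ} to the quark case, without using the factorization formulas above. We replace each pion by a collinear color-singlet pseudoscalar pair with momentum fractions $y$ and $\bar y$, averaged with a smooth positive weight $\phi(y)=\phi(\bar y)$. We work in $d=4-2\eps$ dimensions and write
\begin{equation}
 a=\frac{\as C_F}{2\pi}\,,\qquad L_b=\ln\frac{b_T^2\mu^2}{4e^{-2\gamma_E}}\,,\qquad L_p=\ln\frac{p^2}{\mu^2}\,,\qquad\phi_0=\phi(\tfrac12)\,.
\end{equation}
Terms that change the momentum fraction occur in the combination
\begin{equation}\label{eq:N}
 N=\int_0^1\df y\,\phi(y)\Bigl\{-\Bigl(\frac1\eps+L_b\Bigr)[V_0+V_1]_++[V_0]_+\Bigr\}_{u=1/2}\,,
\end{equation}
where
\begin{equation}
 V_0=\frac uy\,\theta(y-u)+\frac{\bar u}{\bar y}\,\theta(u-y)\,,\qquad V_1=\frac{V_0}{|u-y|}\,,
\end{equation}
and the plus distributions integrate to zero over $u$ at fixed $y$.

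\subsection{Two-current amplitude}

Appendix~\ref{app:loop} evaluates the one-loop graphs of $T_q$ in full QCD for arbitrary fixed $K\cdot b$ and $K'\cdot b$ at large $p$. After the projection,
\begin{align}
 \bigl|G_q(\tfrac12,p)\bigr|^{1/2}\simeq\phi_0+aN
 &+a\phi_0\Bigl[-\frac12L_p^2+\frac32L_p-4+\frac{\pi^2}{12}\Bigr]\nonumber\\
 &+a\phi_0\Bigl[-\frac12L_b^2+L_b\Bigl(\frac32-L_p\Bigr)+\frac12-\frac{\pi^2}{12}\Bigr]\,.\label{eq:G1}
\end{align}
The first bracket is the one-loop term of $C_q(p^2,\mu)$. The rest is the real part of the one-loop TMD wave function of Ref.~\cite{DWZ} at $\zeta=p^2$. This confirms Eq.~\eqref{eq:Gfact}.

\subsection{Quasi wave function and soft factor}

For a quark of momentum $p/2$, the quasi beam function is \cite{ESZ}
\begin{align}
 \tilde B_q&\simeq\delta(1-x)(1+aD)+a\Bigl[-\Bigl(\frac1\eps+L_b\Bigr)\frac{1+x^2}{1-x}+1-x\Bigr]_+\,,\label{eq:B1}\\
 D&=\frac{7}{2\eps}-\frac12L_b^2+\frac92L_b-L_bL_p-\frac12L_p^2+L_p+\frac12+\frac{2\pi L}{b_T}\,.\nonumber
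\end{align}
The graphs of $\tilde\Phi_q$ follow from the individual graphs in appendix~C of Ref.~\cite{ESZ}. In units of $a$ they are as follows.
\begin{itemize}
\item The Wilson line self energy is unchanged. It gives $3/\eps+3L_b+2+2\pi L/b_T$.
\item A gluon between the staple and one external leg depends on that leg only. In $\tilde B_q$ the two such graphs are complex conjugates, so each has half the real part of their sum. In $\tilde\Phi_q$ the real parts add up to $-(1/\eps+L_b)[V_1]_+$ and the local term $1/\eps-\frac12L_b^2-L_bL_p+2L_b-\frac12L_p^2+L_p-2$.
\item The exchange between the two legs is Eq.~\eqref{eq:Y}. It gives $-(1/\eps+L_b-1)[V_0]_+$ and the local term $-\frac12(1/\eps+L_b-1)$.
\end{itemize}
The local terms sum to $D$. Imaginary parts do not affect the modulus at this order, so
\begin{equation}\label{eq:Phi1}
 \bigl|\tilde\Phi_q(\tfrac12,p)\bigr|\simeq\phi_0+aN+a\phi_0D\,.
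\end{equation}
In the ratio of Eqs.~\eqref{eq:G1} and \eqref{eq:Phi1}, the collinear poles and all dependence on $\phi$ cancel:
\begin{equation}\label{eq:Delta1}
 \tilde\Delta_q(\tfrac12,p)\simeq1+a\Bigl[-\frac7{2\eps}-3L_b-\frac{2\pi L}{b_T}+\frac12L_p-4\Bigr]\,.
\end{equation}
The infrared logarithm $-3L_b$ is the one that the bent loop of Ref.~\cite{ESZ} was designed to produce.

\subsection{Quasi-TMDPDF}

In the product of Eqs.~\eqref{eq:B1} and \eqref{eq:Delta1}, the ultraviolet pole and the term $L/b_T$ cancel. The coefficient of $a\,\delta(1-x)$ becomes
\begin{equation}
 \Bigl[-\frac12L_b^2+L_b\Bigl(\frac32-L_p\Bigr)+\frac12-\frac{\pi^2}{12}\Bigr]
 +\Bigl[-\frac12L_p^2+\frac32L_p-4+\frac{\pi^2}{12}\Bigr]\,.
\end{equation}
The first bracket and the plus distribution in Eq.~\eqref{eq:B1} make up the renormalized one-loop TMDPDF at $\zeta=p^2$. The second bracket is independent of $b_T$ and is the one-loop term of $C_q$, as Eq.~\eqref{eq:main0} requires.

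\section{Results and Outlook}
\label{sec:results}

\subsection{Matching at four loops}

Evolving Eq.~\eqref{eq:main0} in $\zeta$ gives our main result. At leading power and to all orders in $\as$, the quasi-TMDPDF of Eq.~\eqref{eq:def} satisfies
\begin{equation}\label{eq:main}
 \boxed{\;\tilde f_i^\TMD\simeq C_i\bigl((2xP^z)^2,\mu\bigr)
 \exp\Bigl[\frac12\gamma_\zeta^i(\mu,b_T)\ln\frac{(2xP^z)^2}{\zeta}\Bigr]f_i^\TMD(x,\bt,\mu,\zeta)\;}
\end{equation}
This is Eq.~\eqref{eq:goal} with $C_i^\TMD$ equal to the Sudakov coefficient. One soft factor serves all quark flavors, hadrons and polarizations, and a second one serves all gluon distributions. The orders now available are
\begin{center}
\begin{tabular}{l|c|c}
 Soft factor & Quarks & Gluons\\\hline
 Bent Wilson loop \cite{ESZ} & one loop & --\\
 Intrinsic soft function \cite{JLL1} & three loops \cite{CM} & one loop \cite{SSZ,ZJZZ}\\
 Equation~\eqref{eq:def}, with Refs.~\cite{Lee,Chakraborty} & four loops & four loops
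\end{tabular}
\end{center}

For quarks, the only renormalization factor left is that of the local vector current, which charge conservation fixes. Hence $\tilde f_q^\TMD$ is independent of $\mu$. It is the TMDPDF itself in the scheme where the spacelike hard factor is absorbed into the distributions, a freedom discussed in Ref.~\cite{CdFG}.

For gluons, $\tilde f_g^\TMD$ carries the $\mu$ dependence of $J_g$. In massless QCD $J_g=g\,T^\mu{}_\mu/(2\beta(g))$, where $T^{\mu\nu}$ is the energy-momentum tensor and $\beta=\df g/\df\ln\mu$. The five-loop $\beta$ function \cite{beta} gives this normalization to the required relative order $\as^4$.

\subsection{Ratios}

\paragraph{Collins-Soper kernel.}
By boost invariance, the unsubtracted wave function depends on $p$ and $\delta$ only through $p/\delta$. Since $\delta$ cancels in $\Psi_i^-$, Eq.~\eqref{eq:linear} implies $\Psi_i^-\propto p^{\gamma_\zeta^i}$. Equation~\eqref{eq:Gfact} then gives
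\begin{equation}\label{eq:CS}
 \gamma_\zeta^i(\mu,b_T)\simeq\frac1{2\ln(p_1/p_2)}
 \ln\frac{|G_i(\frac12,p_1)|\;C_i^2(p_2^2,\mu)}{|G_i(\frac12,p_2)|\;C_i^2(p_1^2,\mu)}\,.
\end{equation}
This is the analog of the momentum ratio of Ref.~\cite{ESZCS}. It has four-loop matching and involves neither Wilson lines nor gauge fixing.

\paragraph{Other momentum fractions.}
Let $\tilde\Delta_{jl}$ be the soft factor for parton momenta $up=k_j$ and $\bar up=k_l$. By Eq.~\eqref{eq:Delta}, any three hard momenta satisfy
\begin{equation}\label{eq:three}
 \rho_i(k_1)\simeq\frac{\tilde\Delta_{12}\,\tilde\Delta_{13}}{\tilde\Delta_{23}}\,.
\end{equation}
With $k_1=xP^z$ this ratio can replace $\tilde\Delta_i(\frac12,2xP^z)$ in Eq.~\eqref{eq:def}. Taking $k_2,k_3<k_1$ lowers the required meson momentum. Taking the three momenta distinct avoids $u=1/2$ altogether. That is useful for the $\eta$, because Bose symmetry forces the part of its two-gluon wave function that is antisymmetric in $\alpha\beta$ to vanish at $u=1/2$.

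\paragraph{A test of power corrections.}
Equation~\eqref{eq:Delta} is a function of the momenta times a function of $b_T$ and $L$. The ratio $\tilde\Delta_i(\frac12,p_1)/\tilde\Delta_i(\frac12,p_2)$ must therefore be independent of $b_T$ and $L$. This can be checked on the lattice without perturbative input.

\subsection{Limitations}

Equation~\eqref{eq:main} has the same status as other TMD factorization theorems. It rests on an all-order analysis of Feynman graphs, whose operator form is then applied to hadronic states. It also assumes a smooth meson wave function that is nonzero at the fractions used. The explicit one-loop check covers quarks only. We have not computed $c_i$ at any new order.

We have done no simulation and have not estimated the size of the power corrections, which may exceed the four-loop term at present lattice momenta. The projection needs $p\ell\gg1$. It also needs several transverse momenta and an interpolation in the invariants, so it costs more than the form factor at $b^0=b^z=0$. For gluons, the isoscalar states and the normalization of $F^2$ add further cost. A numerical study of Eq.~\eqref{eq:CS} for quarks would be the natural first test.

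\section{Conclusion}
\label{sec:conclusion}

We have constructed a soft factor from equal-time meson matrix elements that removes the soft part, the hard coefficient and the ultraviolet divergences of the quasi beam function together. The construction works because a two-current amplitude can be projected onto fixed momentum fractions using only spacelike separations. The matching coefficient that remains is the Sudakov form factor. This raises the known order of the matching between lattice observables and TMDPDFs from three to four loops for quarks, and from one to four loops for gluons.

\appendix

\section{Wilson line directions and operator ordering}
\label{app:directions}

\paragraph{Ordering in $S_{nz}$ and $S$.}
Take a point $-sn$ with $s\ge0$ on a lightlike line, and a point of the staple at height $z\ge0$. If their transverse distance is $d_T$, their squared separation is $-2sz-z^2-d_T^2\le0$. Points $-sn$ and $-t\bn$ have squared separation $-4st-d_T^2\le0$. Points on parallel lightlike lines have $-b_T^2$. Equality occurs only for points on one and the same lightlike line. The fields on different lines thus commute, and both loops are independent of the ordering prescription. The $\delta$ regulator acts locally in position space and preserves this property.

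\paragraph{The loop $S_{\rm io}$.}
Consider the time-ordered loop with lines $sn_1$ and $tn_2$, where $s,t\ge0$ and $n_1^2=n_2^2=0$. After rescaling $s$ and $t$ by $1/\delta$, it depends on the directions and the regulator only through $\xi=n_1\cdot n_2/\delta^2$. The loop $S$ has $\xi>0$, and $S_{\rm io}$ has $\xi<0$.

Introduce Schwinger parameters in position space and integrate over the interaction vertices. The denominator of each graph is then a sum of the quantities $-(x_j-x_l)^2+\img0$ with nonnegative coefficients, where the $x_j$ lie on the contour. Each $-(x_j-x_l)^2$ equals $0$, $b_T^2$, $2\xi st$ or $2\xi st+b_T^2$. So each graph is analytic for $|\arg\xi|<\pi$, and $S_{\rm io}$ is the boundary value at $\xi=-|\xi|+\img0$.

Separating the terms proportional to $\xi$ by a Mellin-Barnes integral gives one expansion in powers and logarithms of $\xi$, valid throughout the cut plane. We may therefore continue Eq.~\eqref{eq:linear} by $\ln\xi\to\ln|\xi|+\img\pi$, and obtain
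\begin{equation}
 S^i_{\rm io}=e^{\img\pi\gamma^i_\zeta}\,S^i\,.
\end{equation}
This agrees with the one-loop result of Ref.~\cite{DWZ}.

\paragraph{The functions $\Psi^\pm$.}
The antiunitary operation $PT$ sends $x\to-x$ and exchanges future-pointing and past-pointing lines. It preserves the factor $e^{-\delta|s|}$, and it maps a spinless state to itself up to a phase. Applied to Eq.~\eqref{eq:Psi}, it gives
\begin{equation}
 \Psi_i^+(u,\bt)=e^{\img\varphi}\,\Psi_i^-(u,-\bt)^*\,,
\end{equation}
with $\varphi$ independent of $u$ and of the tensor indices. A rotation by $\pi$ about the $z$ axis reverses $\bt$ and leaves both a scalar and a rank-two transverse tensor unchanged. Hence $|\Psi_i^+\cdot\Psi_i^{-*}|=|\Psi_i^-\cdot\Psi_i^-|$.

\section{Projection onto fixed momentum fractions}
\label{app:window}

Let $F(u,u')$ be a tempered distribution that is smooth near $(u_0,u_0)$. Set $s=u-u'$ and $t=u+u'-2u_0$, and define $\hat w(\tau)=\int\frac{\df\sigma}{2\pi}w(\sigma)e^{\img\sigma\tau}$. Then
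\begin{align}
 &\int\frac{\df b^0\df b^z}{(2\pi)^2}\,w\Bigl(\frac{b^0}\ell\Bigr)w\Bigl(\frac{b^z}\ell\Bigr)
 \int\df u\,\df u'\,e^{\img spb^0-\img tpb^z}F\nonumber\\
 &\qquad=\frac1{2p^2}\int\df s\,\df t\,(p\ell)^2\,\hat w(p\ell s)\,\hat w(p\ell t)\,F\,.\label{eq:window}
\end{align}
The function $\hat w$ and all its derivatives decrease faster than any power. Since $w=1$ near the origin, $\hat w$ has unit integral and all its higher moments vanish.

Split $F$ with a smooth cutoff into a smooth part of compact support around $s=t=0$, and a remainder that vanishes near that point. By Taylor's theorem, the first part contributes $F(u_0,u_0)+\cO((p\ell)^{-\nu})$ to the last integral, for every $\nu$. On the support of the remainder, the kernel and its derivatives are $\cO((p\ell)^{-\nu})$, even when weighted by any polynomial. Thus Eq.~\eqref{eq:window} equals
\begin{equation}
 \frac1{2p^2}\Bigl[F(u_0,u_0)+\cO\bigl((p\ell)^{-\nu}\bigr)\Bigr]\,.
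\end{equation}

The estimate of the remainder needs only a bound by some power of $p$, which holds at each order in perturbation theory. Equation~\eqref{eq:Tfact} is therefore needed only near the chosen fractions, and it does not matter whether the endpoint regions factorize. The same argument in one variable applies to Eq.~\eqref{eq:Phi}.

\section{Calculation of the two-current amplitude}
\label{app:loop}

The incoming partons have momenta $k_1=yK$ and $k_2=\bar yK$, and the outgoing ones have $k_1'=y'K'$ and $k_2'=\bar y'K'$, with $K^2=K'^2=0$. The quark scatters at $-b/2$ and the antiquark at $b/2$. We use Feynman gauge and an anticommuting $\gamma_5$, and divide each graph by the tree amplitude. At fixed $K\cdot b$ and $K'\cdot b$ we have $-b^2\simeq b_T^2$. We abbreviate $\Omega=(\mu^2e^{\gamma_E}b_T^2/4)^\eps$. Feynman parameters run over $\alpha,\beta\ge0$ with $\alpha+\beta\le1$. Self energies are scaleless. The special case $K\cdot b=K'\cdot b=0$ was computed in Ref.~\cite{DWZ}.

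\paragraph{Vertex corrections.}
With $L_j=\ln(2k_j\cdot k_j'/\mu^2)$, each current receives the on-shell correction
\begin{equation}\label{eq:F}
 F_j=a\Bigl[-\frac1{\eps^2}-\frac1\eps\Bigl(\frac32-L_j\Bigr)\Bigr]+C_q^{(1)}(L_j)\,,
\end{equation}
where $C_q^{(1)}$ is the one-loop term in Eq.~\eqref{eq:Ci}.

\paragraph{Exchange within a pair.}
For the incoming pair, shift the gluon momentum to $l=l'+\alpha k_1-\beta k_2$. The denominator becomes $(l'^2)^3$. The equations of motion remove all numerator terms that contain $K$. With a Schwinger parameter $t$, the term quadratic in $l'$ gives
\begin{equation}
 \frac a2(\mu^2e^{\gamma_E})^\eps(d-2)\int_0^\infty\df t\,t^\eps e^{-b_T^2/4t}\Bigl[\frac{d-2}{2t}-\frac{b_T^2}{4t^2}\Bigr]
 =a\,\Omega\,(1-\eps)\Gamma(-\eps)\,.
\end{equation}
Therefore
\begin{equation}\label{eq:Y}
 Y=-a\Bigl(\frac1\eps+L_b-1\Bigr)\int\df\alpha\,\df\beta\,e^{-\img(\alpha k_1-\beta k_2)\cdot b}\,.
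\end{equation}
The phase changes the momentum fraction to $u=\bar\alpha y+\beta\bar y$. In momentum space the parameter integral is $V_0=[V_0]_++\frac12\delta(u-y)$. The outgoing pair gives the same kernel in $u'$ and $y'$.

\paragraph{Exchange between the pairs.}
For a gluon between the incoming quark and the outgoing antiquark, the denominators are $l^2$, $(l-k_1)^2$ and $(l-k_2')^2$, and the phase is $e^{-\img l\cdot b}$. Set $l=l'+\alpha k_1+\beta k_2'$ and $Q^2=2k_1\cdot k_2'$. The numerator is $2Q^2\bar\alpha\bar\beta$ times the tree structure, plus terms that contain $\alpha\beta$ or $l'$. The Fourier integral restricts $l'\lesssim1/b_T$ and $\alpha\beta\lesssim1/(Qb_T)^2$, so those terms are power suppressed. With $g(\alpha,\beta)=\bar\alpha\bar\beta\,e^{-\img(\alpha k_1+\beta k_2')\cdot b}$,
\begin{align}
 X&\simeq a(\mu^2e^{\gamma_E})^\eps Q^2\int\df\alpha\,\df\beta\,g\int_0^\infty\df t\,t^\eps\,e^{-t\alpha\beta Q^2-b_T^2/4t}\nonumber\\
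 &=a\,\Omega\int\frac{\df\sigma}{2\pi\img}\,\Gamma(1+\sigma)\Gamma(\sigma-\eps)\Bigl(\frac{Q^2b_T^2}4\Bigr)^{-\sigma}
 \int\df\alpha\,\df\beta\,\frac{g}{(\alpha\beta)^{1+\sigma}}\,,
\end{align}
where $\eps<\mathrm{Re}\,\sigma<0$. The leading power comes from the pole at $\sigma=0$. Near it the parameter integral is $1/\sigma^2-A/\sigma+\cO(1)$, with
\begin{equation}
 A=-2+\kappa(k_1\cdot b)+\kappa(k_2'\cdot b)\,,\qquad
 \kappa(\lambda)=\int_0^1\df\alpha\,\frac{\bar\alpha}\alpha\bigl(e^{-\img\alpha\lambda}-1\bigr)\,.
\end{equation}
Closing the contour to the right, with $\psi$ the digamma function,
\begin{align}
 X&\simeq a\,\Omega\,\Gamma(-\eps)\Bigl[\ln\frac{Q^2b_T^2}4-\psi(1)-\psi(-\eps)+A\Bigr]\nonumber\\
 &=a\Bigl[\frac1{\eps^2}-\frac12L_b^2-\frac{\pi^2}{12}-\Bigl(\frac1\eps+L_b\Bigr)\Bigl(\ln\frac{Q^2}{\mu^2}+A\Bigr)\Bigr]+\cO(\eps)\,.\label{eq:X}
\end{align}
The mirror graph follows from $k_1\to k_2$, $k_2'\to k_1'$ and $b\to-b$. In momentum space the four $\kappa$ terms give $-a(1/\eps+L_b)[V_1]_+$ for each pair.

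\paragraph{Sum.}
Since $(k_1\cdot k_2')(k_2\cdot k_1')=(k_1\cdot k_1')(k_2\cdot k_2')$, the logarithms of $Q^2$ in the two exchange graphs add up to $L_1+L_2$. The terms of Eqs.~\eqref{eq:F}, \eqref{eq:Y} and \eqref{eq:X} that leave both fractions unchanged are then free of poles, and sum to
\begin{equation}
 C_q^{(1)}(L_1)+C_q^{(1)}(L_2)+a\Bigl[-L_b^2+L_b(3-L_1-L_2)+1-\frac{\pi^2}6\Bigr]\,.
\end{equation}
The remaining terms give the kernel of Eq.~\eqref{eq:N} once for each pair. No term changes both fractions at once. Averaging with $\phi(y)\phi(y')$ and projecting onto $u=u'=1/2$, where $L_1=L_2=L_p$, gives Eq.~\eqref{eq:G1}.

\end{document}
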